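\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standing}{Standing Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Db}{\mathcal D_b}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{The Sharp Growth Condition for Hypocoercivity\\ of Hamiltonian Diffusions with Singular Drift}
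\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic Hamiltonian systems with multiplicative noise whose potential energy $\phi_1$ and kinetic energy $\phi_2$ may both be singular. Suppose that the trace norm of $\nabla^2\phi_1$ is at most $\theta|\nabla\phi_1|^2+K$ for some $\theta<1$. We prove that the system is $L^2$-exponentially ergodic if and only if both marginals of the Gibbs measure satisfy a Poincar\'e inequality. The velocity marginal is assumed to have finite Fisher information, but no symmetry of $\phi_2$, no bound on its higher derivatives and no core property of the generator are needed. The range $\theta<1$ is optimal: in every dimension $d\ge3$ the equivalence fails at $\theta=1$ for the Langevin dynamics with a smooth potential. For $\theta<1/3$, and for semiconvex $\phi_1$, we give an explicit dimension-free rate. In dimension one we determine all potentials for which the Langevin dynamics is $L^2$-exponentially ergodic.
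\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 37A25, 60H10, 35Q84, 47D07

\section{Introduction and Main Results}\label{sec:intro}

This article concerns the long-time behavior of the degenerate diffusion
\begin{equation}\label{eq:sde}
\begin{split}
\mathrm dX_t&=Q\nabla\phi_2(Y_t)\dd t,\\
\mathrm dY_t&=(\dv\Sigma-\Sigma\nabla\phi_2)(Y_t)\dd t-Q^*\nabla\phi_1(X_t)\dd t+\sqrt2\,\Sigma^{1/2}(Y_t)\dd B_t .
\end{split}
\end{equation}
Here $Q\in\R^{d_1\times d_2}$ is constant and the potentials $\phi_i\colon\R^{d_i}\to\R\cup\{+\infty\}$ may be singular. The process lives in $\Omega=\Omega_1\times\Omega_2$, where $\Omega_i=\{\phi_i<\infty\}$. On $C_c^2(\Omega)$ its generator is $\cL=S-A$, with
\[
Sf=\dv_y(\Sigma\nabla_yf)-\Sigma\nabla\phi_2\cdot\nabla_yf,\qquad
Af=Q^*\nabla\phi_1\cdot\nabla_yf-Q\nabla\phi_2\cdot\nabla_xf .
\]
Let $\mu_i=Z_i^{-1}e^{-\phi_i}\dd x$ be the normalized Gibbs measures, let $\mu=\mu_1\otimes\mu_2$, and let $(T_t)_{t\ge0}$ be the transition semigroup. We ask when there are $C,\lambda\in(0,\infty)$ such that
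\begin{equation}\label{eq:E}\tag{E}
\|T_tf-\mu(f)\|_{L^2(\mu)}\le Ce^{-\lambda t}\|f-\mu(f)\|_{L^2(\mu)}\qquad\text{for all }t\ge0,\ f\in L^2(\mu).
\end{equation}

For the Langevin dynamics, where $\phi_2=\frac12|\cdot|^2$ and $Q=I$, the classical results \cite{Vil09,DMS15} assume a Poincar\'e inequality for $\mu_1$ and the bound $|\nabla^2\phi_1|\le C(1+|\nabla\phi_1|)$. Camrud, Herzog, Stoltz and Gordina \cite{CHSG22} reached singular potentials by working, as in \cite{HM19}, with the condition
\begin{equation}\label{eq:old}
|\nabla^2\phi_1|\le\varepsilon|\nabla\phi_1|^2+C_\varepsilon\quad\text{on }\Omega_1,\qquad\text{for every }\varepsilon>0 .
\end{equation}
Explicit rates for semiconvex $\phi_1$, of optimal order in the convex case, are due to Cao, Lu and Wang \cite{CLW23}. Shorter proofs were found recently in \cite{FLL26,EL26}. Brigati and Stoltz \cite{BS23} allow smooth non-quadratic $\phi_2$ with $|\nabla\phi_2|^2+|\nabla^2\phi_2|\in L^2(\mu_2)$, under a H\"ormander condition.

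The closest earlier result is that of Chen, Grothaus and Pfohl \cite[Theorem 1.2]{CGP26}, who admit singularities in both potentials. They prove \eqref{eq:E} from Poincar\'e inequalities for $\mu_1$ and $\mu_2$ and the following further hypotheses:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\phi_1$ satisfies \eqref{eq:old} and $|\nabla\phi_1|\in L^2(\mu_1)$;
\item $\phi_2$ is radial after an affine change of variables;
\item $|\nabla\phi_2|^2$, $|\nabla^2\phi_2|$, $|\nabla\phi_2||\nabla^2\phi_2|$ and $|\nabla^3\phi_2|$ lie in $L^2(\mu_2)$, and $\Sigma\in W^{1,\infty}(\Omega_2)$;
\item $\cL$ and an overdamped operator $\sum_{ij}a_{ij}(\partial_i\partial_j-\partial_i\phi_1\partial_j)$, with $(a_{ij})$ constant and positive definite, are essentially $m$-dissipative on $C_c^2$.
\end{enumerate}
They verify the condition on $\cL$ in (d) when $\phi_1$ has no singularities and $\Sigma$ is constant.

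The best one could hope for is that the two Poincar\'e inequalities alone imply \eqref{eq:E}. We show that (b), (c) and (d) can indeed be dropped. In contrast, some restriction on $\phi_1$ is unavoidable, and we find the exact constant up to which \eqref{eq:old} can be relaxed.

\medskip\noindent\textbf{Basic assumptions.}
\begin{enumerate}[label=(A\arabic*),itemsep=0pt,leftmargin=1.3cm]
\item For $i=1,2$, the set $\Omega_i$ is open and nonempty, $\phi_i\in C^2(\Omega_i)$, $Z_i<\infty$, and each set $\{\phi_i<k\}$, $k\in\R$, has compact closure in $\Omega_i$.
\item $|\nabla\phi_2|\in L^2(\mu_2)$.
\item $Q$ has rank $d_1$. The matrix $\Sigma$ is symmetric and locally Lipschitz on $\Omega_2$, and $c_\Sigma I\le\Sigma\le C_\Sigma I$ for constants $c_\Sigma,C_\Sigma\in(0,\infty)$.
\end{enumerate}
\noindent\textbf{Conditions on the potentials.} For a symmetric matrix $M$, the trace norm $|M|_1$ is the sum of the absolute values of the eigenvalues. We write $H^1(\mu_i)$ for the space of all $g\in H^1_{\rm loc}(\Omega_i)$ with $g,|\nabla g|\in L^2(\mu_i)$.
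\begin{enumerate}[itemsep=0pt,leftmargin=1.3cm]
\item[(P$_i$)] There is $\Lambda_i>0$ with $\Lambda_i\Var_{\mu_i}(g)\le\int|\nabla g|^2\dd\mu_i$ for all $g\in H^1(\mu_i)$.
\item[(G$_\theta$)] There is $K\in[0,\infty)$ with $|\nabla^2\phi_1|_1\le\theta|\nabla\phi_1|^2+K$ on $\Omega_1$. Here $\theta\ge0$.
\end{enumerate}

The first result shows that the basic assumptions suffice to pose the problem.

\begin{theorem}\label{thm:semigroup}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}[label=\textup{\roman*)},itemsep=0pt]
\item For $\mu$-almost every starting point, the weak solution of \eqref{eq:sde} stays in $\Omega$ for all time. The measure $\mu$ is invariant, and $(T_t)_{t\ge0}$ is a strongly continuous contraction semigroup on $L^2(\mu)$.
\item If moreover $\nabla\Sigma$ is bounded and $|\nabla\phi_2|^2+|\nabla^2\phi_2|\in L^2(\mu_2)$, then $(\cL,C_c^2(\Omega))$ is essentially $m$-dissipative and its closure generates $(T_t)_{t\ge0}$.
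\end{enumerate}
\end{theorem}

The next two theorems are our main result.

\begin{theorem}[Characterization of exponential ergodicity]\label{thm:main}
Assume \textup{(A1)--(A3)}, and \textup{(G$_\theta$)} for some $\theta<1$. Then \eqref{eq:E} holds if and only if \textup{(P$_1$)} and \textup{(P$_2$)} hold.
\end{theorem}

\begin{theorem}[Failure at the endpoint]\label{thm:sharp}
Let $d_1=d_2=d\ge3$, $Q=I$ and $\phi_2=\frac12|\cdot|^2$. There is $\phi_1\in C^\infty(\R^d)$ satisfying \textup{(A1)}, \textup{(P$_1$)} and \textup{(G$_1$)} such that \eqref{eq:E} fails for every $\Sigma$ as in \textup{(A3)}.
\end{theorem}

In a smaller class of potentials, which still contains \eqref{eq:old}, the rate has a closed form. Let $q$ be the smallest singular value of $Q$, and let $\kappa q$ be the largest.

\begin{theorem}[Explicit rate]\label{thm:rate}
Assume \textup{(A1)--(A3)}, \textup{(P$_1$)}, \textup{(P$_2$)} and one of the following:
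\begin{enumerate}[label=\textup{\roman*)},itemsep=0pt]
\item \textup{(G$_\theta$)} holds with $\theta<1/3$. In this case set $R=(5+3K/\Lambda_1)^{1/2}$.
\item $\Omega_1$ is convex and $\nabla^2\phi_1\ge-KI$ with $K\ge0$. In this case set $R=(1+K/\Lambda_1)^{1/2}$.
\end{enumerate}
Then \eqref{eq:E} holds for every $C>1$ with
\[
\lambda=\frac{C-1}{C}\,\frac{c_\Sigma\Lambda_2}{2(N^2+3\kappa)},\qquad N=\kappa R+\frac1q\Bigl(\frac{c_\Sigma C_\Sigma\Lambda_2}{\Lambda_1}\Bigr)^{1/2}.
\]
\end{theorem}

For the Langevin dynamics on an interval we obtain a characterization with no growth condition at all. Fix a minimizer $x_0$ of $\phi_1$. A \emph{side well of height $h$} is a connected component of $\{\phi_1<h\}$ that does not contain $x_0$.

\begin{theorem}[Dimension one]\label{thm:1d}
Let $d_1=d_2=1$, $Q=1$ and $\phi_2(y)=y^2/2$. Assume \textup{(A1)} and \textup{(A3)}, and let $\Omega_1$ be an interval. Then \eqref{eq:E} holds if and only if \textup{(P$_1$)} holds and
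\begin{equation}\label{eq:W}\tag{W}
\sup\Bigl\{\frac1{|I|}\int_Ie^{h-\phi_1}\dd x:\ h\in\R,\ I\text{ a side well of height }h\Bigr\}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item Theorem \ref{thm:rate} contains \cite[Theorem 1.2]{CGP26}, including the form of the dependence of $\lambda$ on $\Sigma$. Indeed, \eqref{eq:old} gives (G$_\theta$) for all $\theta>0$. The Poincar\'e inequalities are stated there on $C_c^2(\Omega_i)$, which is dense in $H^1(\mu_i)$ when $|\nabla\phi_i|\in L^2(\mu_i)$. By Theorem \ref{thm:semigroup}, Remark \ref{rem:eT} and Lemma \ref{lem:XM}, hypothesis (d) follows from (a) and (c).
\item Let $Q=I$, let $\phi_1$ be convex and take $\Sigma=(\Lambda_1/\Lambda_2)^{1/2}I$. Then $\lambda=\frac{C-1}{14C}\sqrt{\Lambda_1\Lambda_2}$. This extends the square-root rate of \cite{CLW23} to every kinetic energy satisfying (A1), (A2) and (P$_2$). The order is optimal: for $\phi_i=\frac12\Lambda_i|\cdot|^2$ on $\R^d$ the drift matrix has determinant $(\Lambda_1\Lambda_2)^d$, so that $\lambda\le\sqrt{\Lambda_1\Lambda_2}$.
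\item We do not obtain an explicit rate for $1/3\le\theta<1$, and we do not know the optimal range of $\theta$ when $d_1=2$. For the Langevin dynamics with $d_1=1$ every $\theta$ is admissible, see Remark \ref{rem:1d}.
\end{enumerate}
\end{remark}

\begin{example}
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item Log-concave probability measures satisfy a Poincar\'e inequality \cite{BBCG08}. Hence Theorem \ref{thm:rate} covers any two convex potentials satisfying (A1) and (A2). For instance, $\Omega_1$ and $\Omega_2$ may be bounded convex polytopes and $\phi_i$ the sum of the inverse distances to the hyperplanes containing the facets. Then both potentials are singular and neither is radial.
\item Logarithmic singularities violate \eqref{eq:old}. Point singularities of this type, of any strength, are treated in Example \ref{ex:log}.
\end{enumerate}
\end{example}

Section \ref{sec:semigroup} constructs the semigroup and derives a necessary condition for \eqref{eq:E}. Section \ref{sec:multiplier} gives a sufficient condition and proves Theorem \ref{thm:main}. Theorems \ref{thm:rate}, \ref{thm:sharp} and \ref{thm:1d} are proved in Sections \ref{sec:rate}, \ref{sec:sharp} and \ref{sec:1d}. Two approximation arguments are postponed to Appendix \ref{app}.

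\section{The Transition Semigroup}\label{sec:semigroup}

\begin{standing}
Conditions (A1)--(A3) are in force from now on.
\end{standing}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and regard $L^2(\mu_i)$ as a subspace. Unless they are specified, $c$ and $C$ denote positive constants that may change from line to line. Set
\[
H=\phi_1+\phi_2,\qquad \Pi f=\int f\dd\mu_2,\qquad\Gamma(f,g)=\nabla_yf\cdot\Sigma\nabla_yg,\qquad\cE(f)=\int\Gamma(f,f)\dd\mu .
\]
Fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. We cut off in the total energy, using $\eta_n=\chi(H-n)$. By (A1), (A2) and $AH=0$,
\begin{equation}\label{eq:cutoff}
\eta_n\in C_c^2(\Omega),\qquad\eta_n\to1\text{ pointwise},\qquad A\eta_n=0,\qquad\|\nabla_y\eta_n\|\to0 .
\end{equation}
For a vector field $X\in W^{1,1}_{\rm loc}(\Omega_i)$ let $\nabla^*X=X\cdot\nabla\phi_i-\dv X$. Testing against $\chi(\phi_i-n)$ shows that
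\begin{equation}\label{eq:ibp}
\int\nabla^*X\dd\mu_i=0\qquad\text{if }X\cdot\nabla\phi_i\text{ and }\dv X\text{ lie in }L^1(\mu_i).
\end{equation}

\subsection{Construction}

Given open sets $U_i\Subset\Omega_i$, modify $\phi_i$ and $\Sigma$ outside them so that the potentials are $C^2$ on the whole space and quadratic near infinity, and $\Sigma$ is Lipschitz, uniformly elliptic and constant near infinity. The modified equation has Lipschitz coefficients, apart from the bounded drift $\dv\Sigma$. That drift can be removed by Girsanov's theorem, so the modified equation is weakly well posed. By localization, \eqref{eq:sde} has a unique weak solution up to its lifetime $\zeta$ in $\Omega$; compare \cite[Theorem 1.1]{CGP26}. We set $T_tf(x,y)=\mathbb E_{x,y}[f(X_t,Y_t);\,t<\zeta]$.

The superposition principle \cite[Theorem 2.5]{Tre16} states that a weakly continuous probability solution of a Fokker--Planck equation with integrable coefficients is the family of marginals of a solution of the martingale problem. The modified Gibbs measure is a stationary solution, so it is invariant for the modified process. Thus $\mu$ is subinvariant for \eqref{eq:sde} killed outside $U_1\times U_2$. Letting $U_i\uparrow\Omega_i$ gives $\mu(T_tf)\le\mu(f)$ for $f\ge0$.

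Consequently $T_t$ and its adjoint $T_t^*$ are contractions on $L^p(\mu)$ for $1\le p\le\infty$. By It\^o's formula, $T_t\eta-\eta=\int_0^tT_s\cL\eta\dd s$ for $\eta\in C_c^2(\Omega)$. Both semigroups are therefore strongly continuous on $L^2(\mu)$. The generator $L^*$ of $(T_t^*)$ satisfies
\begin{equation}\label{eq:weak}
(L^*f,\eta)=(f,\cL\eta)\qquad\text{for }f\in D(L^*),\ \eta\in C_c^2(\Omega).
\end{equation}
The space $\Db=D(L^*)\cap L^\infty(\mu)$ is invariant under $T_t^*$. It is dense, because $\alpha(\alpha-L^*)^{-1}$ is a contraction on $L^\infty(\mu)$ and tends strongly to the identity on $L^2(\mu)$ as $\alpha\to\infty$.

\subsection{Weak Formulation and Proof of Theorem \ref{thm:semigroup}}

The following local chain rule is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:local}
Let $f,g\in L^2(\mu)$ satisfy $(f,\cL\eta)=(g,\eta)$ for all $\eta\in C_c^2(\Omega)$. Then $\nabla_yf\in L^2_{\rm loc}(\Omega)$. If $\beta\in C^2(\R)$ has a bounded second derivative and $w$ is Lipschitz with compact support in $\Omega$, then
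\begin{equation}\label{eq:chain}
\int g\beta'(f)w\dd\mu=-\int\bigl(\beta''(f)\Gamma(f,f)w+\beta'(f)\Gamma(f,w)+\beta(f)Aw\bigr)\dd\mu .
\end{equation}
\end{lemma}

Let $\cW$ be the space of all $w\in H^1_{\rm loc}(\Omega)$ with $w,|\nabla_yw|\in L^2(\mu)$ and $Aw\in L^1(\mu)$.

\begin{lemma}\label{lem:global}
For $f\in\Db$ and $w\in\cW$ we have $\cE(f)<\infty$ and
\begin{equation}\label{eq:global}
(L^*f,f)=-\cE(f),\qquad(L^*f,w)=-\int\bigl(\Gamma(f,w)+fAw\bigr)\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:weak} we may use \eqref{eq:chain} with $g=L^*f$. The choice $\beta(t)=t^2/2$, with test function $\eta_n^2$, gives
\[
\int\eta_n^2\Gamma(f,f)\dd\mu=-(L^*f,f\eta_n^2)-2\int f\eta_n\Gamma(f,\eta_n)\dd\mu .
\]
Since $f$ is bounded, \eqref{eq:cutoff} and the Cauchy--Schwarz inequality show that the left side stays bounded and that the last term tends to zero. This proves the first identity. For $\beta(t)=t$, formula \eqref{eq:chain} extends by density to compactly supported test functions in $H^1$. Apply it to $\eta_nw_k$, where $w_k=(w\wedge k)\vee(-k)$. As $A(\eta_nw_k)=\eta_n\ind_{\{|w|<k\}}Aw$, we can let first $n\to\infty$ and then $k\to\infty$.
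\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
i) Taking $w=1$ in \eqref{eq:global} gives $\mu(L^*f)=0$ on $\Db$. Hence $(f,T_t1)=(f,1)$ on $\Db$, so $T_t1=1$ almost everywhere. Since $T_t^*1\le1$ and $\mu(T_t^*1)=\mu(T_t1)=1$, also $T_t^*1=1$.

ii) We use an inequality of Kato type. Let $f\in L^2(\mu)$ be orthogonal to $(1-\cL)C_c^2(\Omega)$. Then \eqref{eq:chain} holds with $g=f$. For the convex function $\beta(t)=(1+t^2)^{1/2}$ it yields
\[
\int\frac{f^2}{(1+f^2)^{1/2}}\,\eta_n\dd\mu\le-\int\Gamma(\beta(f),\eta_n)\dd\mu=(\beta(f),S\eta_n).
\]
The hypotheses imply that $S\eta_n=\chi'(H-n)S\phi_2+\chi''(H-n)\Gamma(\phi_2,\phi_2)$ tends to zero in $L^2(\mu)$. Hence $f=0$. So $(1-\cL)C_c^2(\Omega)$ is dense, and $C_c^2(\Omega)$ is a core of the generator of $(T_t)$.
\end{proof}

\begin{remark}\label{rem:eT}
Lemma \ref{lem:local} and the proof of ii) also apply when there is only one group of variables and $A=0$. Therefore, if $|\nabla\phi_1|^2+|\nabla^2\phi_1|\in L^2(\mu_1)$, every overdamped operator as in (d) is essentially self-adjoint on $C_c^2(\Omega_1)$. By mollification the same holds on $C_c^\infty(\Omega_1)$.
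\end{remark}

By duality, \eqref{eq:E} is equivalent to the same estimate for $T_t^*$. It suffices to prove the latter for $f\in\Db$ with $\mu(f)=0$. We then write $f_t=T_t^*f$ and $\rho_t=\Pi f_t$. By \eqref{eq:global},
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\|f_t\|^2=-2\cE(f_t).
\end{equation}

Under (P$_2$), the measure $\mu_2$ has finite second moments. Let $\bar y$ be its mean, and set $Q^+=Q^*(QQ^*)^{-1}$ and $\xi(y)=(Q^+)^*(y-\bar y)\in\R^{d_1}$. Applying (P$_2$) to linear functions gives
\begin{equation}\label{eq:xi}
\int(\xi\cdot v)^2\dd\mu_2\le\frac{|v|^2}{q^2\Lambda_2}\qquad\text{for }v\in\R^{d_1}.
\end{equation}
We test the equation with $\xi$, whereas the method used in \cite{CGP26} tests with $\nabla\phi_2$. This is why no derivative of $\phi_2$ appears in the next lemma.

\begin{lemma}\label{lem:moments}
Assume \textup{(P$_2$)}. Let $f\in\Db$ and $h\in H^1(\mu_1)$, and let $Z\in H^1(\mu_1)^{d_1}$ satisfy $\nabla^*Z\in L^2(\mu_1)$. Then
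\begin{align}
(L^*f,h)&=\int Q\nabla_yf\cdot\nabla h\dd\mu,\label{eq:mass}\\
(L^*f,\xi\cdot Z)&=-(\Pi f,\nabla^*Z)-\int Q^+Z\cdot\Sigma\nabla_yf\dd\mu+\sum_{i,j}\int(Q\nabla_yf)_i\,\partial_iZ_j\,\xi_j\dd\mu.\label{eq:momentum}
\end{align}
\end{lemma}

\begin{proof}
We have $Ah=-Q\nabla\phi_2\cdot\nabla h$, $\nabla_y(\xi\cdot Z)=Q^+Z$ and
\[
A(\xi\cdot Z)=\nabla\phi_1\cdot Z-\sum_{i,j}(Q\nabla\phi_2)_i\,\partial_iZ_j\,\xi_j .
\]
Since $\nabla\phi_1\cdot Z=\nabla^*Z+\dv Z\in L^2(\mu_1)$, both $h$ and $\xi\cdot Z$ lie in $\cW$. For almost every $x$, \eqref{eq:ibp} gives
\[
\Pi(fQ\nabla\phi_2)=\Pi(Q\nabla_yf),\qquad\Pi\bigl(f(Q\nabla\phi_2)_i\xi_j\bigr)=\Pi\bigl((Q\nabla_yf)_i\xi_j\bigr)+\delta_{ij}\Pi f .
\]
Insert these identities into \eqref{eq:global}.
\end{proof}

\subsection{A Necessary Condition}

Almost invariant functions obstruct relaxation; see \cite{EL26} for a general discussion. We need a version in which the transport term may be measured in $L^1$.

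\begin{lemma}\label{lem:necessary}
Assume \eqref{eq:E}. Then there is $C$ such that all $w\in\cW$ with $|w|\le1$ satisfy
\begin{equation}\label{eq:necessary}
\Var_\mu(w)\le C\bigl(\|\nabla_yw\|^2+\min\{\|Aw\|_{L^1(\mu)},\|Aw\|^2\}\bigr).
\end{equation}
In particular \textup{(P$_1$)} holds. If $|\nabla\phi_1|\in L^2(\mu_1)$, then \textup{(P$_2$)} holds as well.
\end{lemma}

\begin{proof}
After subtracting the mean, $\mu(w)=0$ and $|w|\le2$. For $f\in\Db$ with $|f|\le2$, \eqref{eq:global} and \eqref{eq:energy} give
\[
(f-T_t^*f,w)\le\sqrt{t/2}\,\|f\|\,\cE(w)^{1/2}+t\min\{2\|Aw\|_{L^1(\mu)},\|f\|\|Aw\|\}.
\]
Take $f=\alpha(\alpha-L^*)^{-1}w$ and let $\alpha\to\infty$, to obtain the same bound for $f=w$. By \eqref{eq:E}, we can fix $t$ independently of $w$ so that the left side is at least $\|w\|^2/2$. Young's inequality now gives \eqref{eq:necessary}.

If $w\in H^1(\mu_1)$, then $\|Aw\|\le\kappa q\|\nabla\phi_2\|\|\nabla w\|$. If $w\in H^1(\mu_2)$, then $\|Aw\|\le\kappa q\|\nabla\phi_1\|\|\nabla w\|$. The Poincar\'e inequalities follow for bounded $w$ by scaling, and in general by truncation.
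\end{proof}

\section{A Multiplier Criterion and Proof of the Main Result}\label{sec:multiplier}

\subsection{The Criterion}

We control the solution near $\partial\Omega_1$ and near infinity by integrating its square against a bounded function. A related device is used in \cite{DHHM22}. On the remaining compact set we use the space-time argument of \cite{AAMN24}.

\begin{proposition}\label{prop:multiplier}
Let $\Omega_1$ be connected and assume \textup{(P$_2$)}. Let $\ell\colon\Omega_2\to[1,\infty)$ satisfy $\|\ell g\|\le C(\|g\|+\|\nabla g\|)$ for all $g\in H^1(\mu_2)$. Suppose that there is a bounded, locally Lipschitz function $w$ on $\Omega$ such that, almost everywhere,
\[
|\nabla_yw|+|Aw|\le\ell(y)\quad\text{on }\Omega,\qquad\Pi Aw\ge c_0>0\quad\text{outside a compact subset of }\Omega_1 .
\]
Then \eqref{eq:E} holds.
\end{proposition}

\begin{proof}
Choose a connected smooth open set $U\Subset\Omega_1$ containing the compact set. Let $f\in\Db$ with $\mu(f)=0$, and put $D_t=\|\nabla_yf_t\|$. By (P$_2$), $\|f_t-\rho_t\|\le CD_t$.

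\emph{Step 1: reduction to $U$.} Let $k\in\R$ and $g_t=f_t-k$. Use \eqref{eq:chain} with $\beta(s)=(s-k)^2$ and the test function $w\eta_n$. By \eqref{eq:cutoff} we may let $n\to\infty$, which gives
\[
\frac{\mathrm d}{\mathrm dt}\int g_t^2w\dd\mu=-\int\bigl(2\Gamma(f_t,f_t)w+2g_t\Gamma(f_t,w)+g_t^2Aw\bigr)\dd\mu .
\]
The first two terms contribute at most $CD_t(\|g_t\|+D_t)$. In the third, replacing $g_t^2$ by $(\Pi g_t)^2$ costs at most $\|f_t-\rho_t\|\,\|\ell(g_t+\Pi g_t)\|$, which obeys the same bound. The function $\Pi Aw$ is bounded, and $\|\Pi g_t\|^2\ge\|g_t\|^2-CD_t^2$. Hence, with constants independent of $f$ and $k$,
\begin{equation}\label{eq:step1}
\frac{\mathrm d}{\mathrm dt}\int g_t^2w\dd\mu\le-\frac{c_0}2\|g_t\|^2+CD_t^2+C\int_U(\rho_t-k)^2\dd x .
\end{equation}

\emph{Step 2: the estimate on $U$.} Fix $\tau>0$ and set $O=(0,\tau)\times U$. For $h\in C_c^\infty(O)$ let $\hat h=Z_1e^{\phi_1}h$. Integrating \eqref{eq:mass} for $\hat h$ in time gives
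\[
\Bigl|\int_O\rho\,\partial_th\dd x\dd t\Bigr|\le C\|D\|_{L^2(0,\tau)}\|h\|_{H^1(O)} .
\]
Next use \eqref{eq:momentum} with $Z=\hat he_i$. Then $-(\rho_t,\nabla^*Z)=\int_U\rho_t\,\partial_ih\dd x$. Since $\Pi\xi=0$,
\[
\int_0^\tau(L^*f_t,\xi\cdot Z)\dd t=-\int_0^\tau(f_t-\rho_t,\xi\cdot\partial_tZ)\dd t .
\]
So $\int_O\rho\,\partial_ih\dd x\dd t$ satisfies the same bound. The Lions--Ne\v cas inequality \cite{ACM15} states that $\min_k\|\rho-k\|_{L^2(O)}\le C_O\|\nabla_{t,x}\rho\|_{H^{-1}(O)}$ on a bounded connected Lipschitz domain $O$. Thus there is $k\in\R$ with
\[
\int_O(\rho-k)^2\dd x\dd t\le C_\tau\int_0^\tau D_t^2\dd t .
\]

\emph{Step 3: conclusion.} Integrate \eqref{eq:step1} with this $k$. Using \eqref{eq:energy} and $\|g_t\|^2=\|f_t\|^2+k^2$, we get
\[
\frac{c_0\tau}2\bigl(\|f_\tau\|^2+k^2\bigr)\le2\|w\|_\infty\bigl(\|f\|^2+k^2\bigr)+C_\tau\bigl(\|f\|^2-\|f_\tau\|^2\bigr).
\]
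Choose $\tau$ with $c_0\tau/2=2\|w\|_\infty+1$. Then $\|f_\tau\|^2\le C(\|f\|^2-\|f_\tau\|^2)$. So $T_\tau^*$ is a strict contraction on functions of mean zero, and \eqref{eq:E} follows.
\end{proof}

Vector fields pointing along $\nabla\phi_1$ are a familiar ingredient of Lyapunov functions for Langevin dynamics \cite{Wu01,HM19}. Here they give a criterion in $L^2(\mu)$.

\begin{corollary}\label{cor:field}
Let $\Omega_1$ be connected and assume \textup{(P$_2$)}. Suppose that $F$ is a locally Lipschitz vector field on $\Omega_1$ such that $|F|(1+|\nabla\phi_1|)+|\nabla F|$ is bounded and $\nabla^*F\ge c_0>0$ almost everywhere outside a compact subset of $\Omega_1$. Then \eqref{eq:E} holds.
\end{corollary}

\begin{proof}
As $n\to\infty$, the matrix with entries $\int(Q\nabla)_i(\chi(\phi_2-n)\xi_j)\dd\mu_2$ tends to the identity. Multiplying $\chi(\phi_2-n)\xi$ by a suitable constant matrix, we find $\tilde\xi\in C_c^2(\Omega_2;\R^{d_1})$ with
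\[
\int(Q\nabla\tilde\xi_j)_i\dd\mu_2=\int(Q\nabla\phi_2)_i\,\tilde\xi_j\dd\mu_2=\delta_{ij}.
\]
For $w=\tilde\xi(y)\cdot F(x)$, the functions $w$, $\nabla_yw$ and $Aw$ are bounded, and $\Pi Aw=\nabla^*F$. Apply Proposition \ref{prop:multiplier} with constant $\ell$.
\end{proof}

\begin{example}\label{ex:log}
Let $d_1\ge2$, $\beta>0$ and $\phi_1(x)=|x|^2-\beta\sum_{j=1}^n\log|x-a_j|$, with distinct points $a_j$. Choose a smooth $F$ equal to $a_j-x$ near $a_j$ and to $x/|x|^2$ for large $|x|$. Then $\nabla^*F$ tends to $\beta+d_1$ at each $a_j$ and to $2$ at infinity. So \eqref{eq:E} holds whenever (P$_2$) does.
\end{example}

\subsection{Construction of the Vector Field}

\begin{standing}
In this subsection (G$_\theta$) holds with $\theta<1$.
\end{standing}

Set $m=(1+|\nabla\phi_1|^2)^{1/2}$, so that
\begin{equation}\label{eq:gradm}
|\nabla m|\le|\nabla^2\phi_1|_1\le\theta m^2+K .
\end{equation}
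The field $F$ will be a sum of two parts. The first works where $m$ is large. There it is a multiple of $\nabla\phi_1/m^2$, as in \cite{HM19}.

\begin{lemma}\label{lem:XM}
Let $\delta\ge0$ satisfy $c_\delta:=\frac12(1-(1+\delta)\theta)>0$. For $M\ge1$ put
\[
G_M(t)=\min\{(t/M)^\delta,(M/t)^2\},\qquad X_M=G_M(m)\nabla\phi_1 .
\]
Then $m|X_M|+|\nabla X_M|$ is bounded for each $M$. With $C$ independent of $M$,
\begin{equation}\label{eq:XM}
\nabla^*X_M\ge c_\delta\,G_M(m)\,m^2-CM^{-\delta}\qquad\text{almost everywhere}.
\end{equation}
Moreover $m\in L^{2+\delta}(\mu_1)$.
\end{lemma}

\begin{proof}
Let $s=mG_M'(m)/G_M(m)\in\{\delta,-2\}$. On $\{m=M\}$ either value may be used, since $\nabla m=0$ almost everywhere there. Boundedness follows from \eqref{eq:gradm} and $G_M(m)m^2\le M^2$. With $\nu=\nabla\phi_1/m$ we compute
\[
\nabla^*X_M=G_M(m)\Bigl(|\nabla\phi_1|^2-\tr\bigl[(I+s\,\nu\otimes\nu)\nabla^2\phi_1\bigr]\Bigr).
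\]
As $|\nu|\le1$, the matrix $I+s\,\nu\otimes\nu$ has operator norm at most $1+\delta$. The trace is therefore at most $(1+\delta)|\nabla^2\phi_1|_1$. By (G$_\theta$),
\[
\nabla^*X_M\ge G_M(m)(2c_\delta m^2-K'),\qquad K'=1+(1+\delta)K .
\]
Where $c_\delta m^2<K'$, we have $G_M(m)\le(K'/c_\delta)^{\delta/2}M^{-\delta}$. This proves \eqref{eq:XM}. Integrating and using \eqref{eq:ibp} gives $c_\delta\int M^\delta G_M(m)m^2\dd\mu_1\le C$. The integrand increases to $m^{2+\delta}$ as $M\to\infty$.
\end{proof}

The second part works where $m$ is bounded, a region that need not be compact. It comes from the Poincar\'e inequality.

\begin{lemma}\label{lem:F0}
Assume \textup{(P$_1$)}. There are $h_0\in\R$, $\lambda_0>0$ and a $C^1$ vector field $F_0$ on $\Omega_1\cap\{\phi_1>h_0\}$ with
\[
\nabla^*F_0=\lambda_0+|F_0|^2,\qquad|F_0|\le Cm,\qquad|\nabla F_0|\le Cm^2 .
\]
\end{lemma}

\begin{proof}
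Fix a closed ball $\bar B\subset\Omega_1$ and let $\lambda_0=\Lambda_1\mu_1(\bar B)$. For $g\in C_c^\infty(\Omega_1\setminus\bar B)$ we have $\Var_{\mu_1}(g)\ge\mu_1(\bar B)\|g\|^2$, and hence $\|\nabla g\|^2\ge\lambda_0\|g\|^2$. By the Allegretto--Piepenbrink theorem \cite[Chapter 4]{Pin95}, this inequality implies that
\[
\Delta W-\nabla\phi_1\cdot\nabla W+\lambda_0W=0
\]
has a positive solution $W\in C^2(\Omega_1\setminus\bar B)$. Then $F_0=\nabla\log W$ satisfies $\nabla^*F_0=\lambda_0+|F_0|^2$.

For $x\in\Omega_1$ let $r_x=(2(1+K)m(x))^{-1}$. By \eqref{eq:gradm}, $|\nabla(1/m)|\le1+K$. Along any segment in $\Omega_1$ that starts at $x$ and has length at most $r_x$, we therefore have $m\le2m(x)$ and $|\phi_1-\phi_1(x)|\le1$. By (A1), such a segment cannot approach $\partial\Omega_1$. So the ball $B(x,r_x)$ lies in $\Omega_1$, and both bounds hold on it. The ball misses $\bar B$ if $\phi_1(x)>h_0:=\max_{\bar B}\phi_1+1$.

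For such $x$, the function $\tilde W=W(x+r_x\,\cdot)$ solves $\Delta\tilde W-b\cdot\nabla\tilde W+\lambda_0r_x^2\tilde W=0$ in the unit ball, where $b=r_x\nabla\phi_1(x+r_x\,\cdot)$. By \eqref{eq:gradm}, the $C^1$ norm of $b$ is bounded independently of $x$. Harnack's inequality and the interior Schauder estimate \cite{GT01} give $|\nabla\tilde W(0)|+|\nabla^2\tilde W(0)|\le C\tilde W(0)$. Scaling back yields the bounds on $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:XM} with $\delta=0$ gives $|\nabla\phi_1|\in L^2(\mu_1)$. So \eqref{eq:E} implies (P$_1$) and (P$_2$) by Lemma \ref{lem:necessary}.

Conversely, assume (P$_1$) and (P$_2$). Then $\Omega_1$ is connected. Since $\theta<1$, we can fix $\delta>0$ with $c_\delta>0$. On $\{\phi_1>h_0\}$ define
\[
F=\psi^2F_0+\frac2{c_\delta}X_M,\qquad\psi=\min\{1,M/m\}.
\]
By Lemmas \ref{lem:XM} and \ref{lem:F0} and by \eqref{eq:gradm}, the function $m|F|+|\nabla F|$ is bounded. Completing the square gives
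\[
\nabla^*(\psi^2F_0)=\psi^2(\lambda_0+|F_0|^2)-2\psi\nabla\psi\cdot F_0\ge\lambda_0\psi^2-|\nabla\psi|^2 .
\]
Almost everywhere on $\{m\le M\}$ we have $\psi=1$ and $\nabla\psi=0$, so that $\nabla^*F\ge\lambda_0-CM^{-\delta}$. On $\{m>M\}$ we have $|\nabla\psi|\le M(\theta+K/M^2)\le M$ if $M$ is large, and \eqref{eq:XM} gives
\[
\nabla^*F\ge-M^2+2M^2-CM^{-\delta}.
\]
Thus $\nabla^*F\ge\lambda_0/2$ for large $M$. Corollary \ref{cor:field} applies to $(1-\chi(\phi_1-h_0-1))F$, extended by zero.
\end{proof}

\section{The Explicit Convergence Rate}\label{sec:rate}

\begin{standing}
In this section the hypotheses of Theorem \ref{thm:rate} hold.
\end{standing}

Let $L_1=\Delta-\nabla\phi_1\cdot\nabla$ be the self-adjoint operator associated with the form $\|\nabla u\|^2$ on $H^1(\mu_1)$. Inside $\|\cdot\|$, matrices carry the Frobenius norm. As in \cite{CHSG22,CGP26}, we combine Bochner's identity with an inequality of Hardy type.

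\begin{lemma}\label{lem:H2}
For all $u\in D(L_1)$ we have $\|\nabla^2u\|\le R\|L_1u\|$.
\end{lemma}

\begin{proof}
Case ii) is treated in Appendix \ref{app}. In case i), Lemma \ref{lem:XM} with $\delta=2$ gives $m\in L^4(\mu_1)$. By (G$_\theta$) and Remark \ref{rem:eT}, it suffices to consider $u\in C_c^\infty(\Omega_1)$. Expanding $\|\nabla g-\frac12g\nabla\phi_1\|^2\ge0$ and integrating by parts gives
\begin{equation}\label{eq:hardy}
\|\nabla g\|^2\ge\int g^2\bigl(\tfrac14|\nabla\phi_1|^2-\tfrac12\Delta\phi_1\bigr)\dd\mu_1\qquad\text{for }g\in C_c^\infty(\Omega_1).
\end{equation}
Apply this to each $g=\partial_iu$ in Bochner's identity
\[
\|L_1u\|^2=\|\nabla^2u\|^2+\int\nabla u\cdot\nabla^2\phi_1\nabla u\dd\mu_1 .
\]
Every symmetric matrix satisfies $\frac12\tr M-\lambda_{\min}(M)\le\frac12|M|_1$. With $Y=\int|\nabla\phi_1|^2|\nabla u|^2\dd\mu_1$, we therefore get $\|L_1u\|^2\ge\frac{1-2\theta}4Y-\frac K2\|\nabla u\|^2$. Using Bochner's identity once more,
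\[
\|\nabla^2u\|^2\le\|L_1u\|^2+\theta Y+K\|\nabla u\|^2\le\frac{(1+2\theta)\|L_1u\|^2+K\|\nabla u\|^2}{1-2\theta}.
\]
The claim follows from $\theta<1/3$ and $\Lambda_1\|\nabla u\|^2\le\|L_1u\|^2$.
\end{proof}

We now modify the norm in the manner of \cite{DMS15}. As in \cite{FLL26}, we invert $L_1$ without a shift.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $f\in\Db$ with $\mu(f)=0$. Let $u_t$ be the mean-zero solution of $-L_1u_t=\rho_t$, and set $J(t)=(f_t,\xi\cdot\nabla u_t)$. We abbreviate
\[
\gamma=c_\Sigma\Lambda_2,\qquad\omega=q\sqrt{\Lambda_1\Lambda_2},\qquad r=\|\rho_t\|,\qquad p=(\cE(f_t)/\gamma)^{1/2}.
\]
Then $\|\nabla_yf_t\|\le\sqrt{\Lambda_2}\,p$, $\|f_t-\rho_t\|\le p$ and $\|\nabla u_t\|\le r/\sqrt{\Lambda_1}$. By \eqref{eq:xi} and $\Pi\xi=0$,
\begin{equation}\label{eq:J}
|J|\le\|f_t-\rho_t\|\,r/\omega\le\|f_t\|^2/(2\omega).
\end{equation}
So $J$ is a bounded quadratic form in $f_t$, and
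\[
J'=(L^*f_t,\xi\cdot\nabla u_t)+(f_t-\rho_t,\xi\cdot\nabla\dot u_t),\qquad\text{where }-L_1\dot u_t=\Pi L^*f_t .
\]
By \eqref{eq:mass}, $\|\nabla\dot u_t\|^2=(L^*f_t,\dot u_t)\le\kappa q\sqrt{\Lambda_2}\,p\,\|\nabla\dot u_t\|$. With \eqref{eq:xi}, the second term of $J'$ is thus at most $\kappa p^2$.

For the first term, Lemma \ref{lem:H2} allows us to use \eqref{eq:momentum} with $Z=\nabla u_t$, for which $\nabla^*Z=\rho_t$. The three terms on the right of \eqref{eq:momentum} are, in order, at most
\[
-r^2,\qquad\sqrt\gamma\,p\cdot\frac{\sqrt{C_\Sigma}\,r}{q\sqrt{\Lambda_1}},\qquad\kappa q\sqrt{\Lambda_2}\,p\cdot\frac{Rr}{q\sqrt{\Lambda_2}} .
\]
Hence $J'\le-r^2+Npr+\kappa p^2\le-\frac12r^2+(\frac12N^2+\kappa)p^2$.

Given $C>1$, put $a=(C-1)/C$, $\varepsilon=2a\gamma/(N^2+3\kappa)$ and $\mathcal H=\frac12\|f_t\|^2+\varepsilon J$. Since $\gamma/\omega\le N$ and $\kappa\ge1$, we have $\varepsilon\le a\omega$. By \eqref{eq:J}, $(1-a)\|f_t\|^2\le2\mathcal H\le(1+a)\|f_t\|^2$. Moreover,
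\[
\mathcal H'=-\gamma p^2+\varepsilon J'\le-\frac\varepsilon2(r^2+p^2)\le-\frac\varepsilon2\|f_t\|^2\le-\frac\varepsilon2\mathcal H .
\]
As $(1+a)/(1-a)=2C-1\le C^2$, we obtain \eqref{eq:E} with $\lambda=\varepsilon/4$.
\end{proof}

\section{Failure of Hypocoercivity at the Endpoint}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}, first for $d=3$. Write $x=(s,z)\in\R\times\R^2$, $r=|z|$ and $\langle s\rangle=(1+s^2)^{1/2}$.

The construction rests on the function $\log(r^2-a)$. It satisfies (G$_1$) with equality and $K=0$, and its Gibbs measure spreads evenly over about $|\log a|$ units of energy. We place copies of it, with $a\to0$, along the $s$-axis. In the core $r^2<a$ we insert a channel that descends steeply towards the origin. An overdamped particle finds the channel quickly, whereas a particle with inertia needs a long time to do so.

\subsection{The Potential}

Choose a smooth convex $p\colon\R\to\R$ with $p=1$ on $(-\infty,0]$ and $p(t)=t$ on $[2,\infty)$. Then $0\le p'\le1$ and $\max\{1,t\}\le p(t)\le\max\{2,t\}$. Define $\Phi$ by $\Phi'=1/p$ and $\Phi(t)=\log t$ for $t\ge2$.

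For $k\ge1$ let $s_k=100k^2$ and $J_k=\{s:|s-s_k|\le9k+6\}$. These intervals are disjoint. Choose smooth, even, positive functions $a$ and $B$ on $\R$ with
\begin{equation}\label{eq:aB}
a\le1\ \text{ and }\ a^2B\ge100\quad\text{on }\R,\qquad a=e^{-9k}\ \text{ and }\ B'=-B\quad\text{on }J_k .
\end{equation}
Set
\[
t=B(s)(r^2-a(s)),\qquad\Psi(s,z)=\Phi(t)-\log B(s),\qquad\phi_1(s,z)=V(s)+\Psi(s,z)+r^2 .
\]
The function $\Psi$ is smooth and equals $\log(r^2-a(s))$ for $r\ge2$. Hence $\partial_s\Psi$ and $\nabla^2\Psi$ are bounded when $s$ ranges over a bounded set. We take $V$ smooth and even with the following properties.
\begin{enumerate}[label=(V\arabic*),itemsep=0pt,leftmargin=1.3cm]
\item $|V''|\le\frac12(V')^2+C$ on $\R$, and $V'\ge-1$ on $[1,\infty)$.
\item $V(s)=V_k+\langle s-s_k\rangle$ for $|s-s_k|\le9k$, with constants $V_k$.
\item For $s\in[1,\infty)\setminus\bigcup_kJ_k$ and all $z$, we have $\partial_s\phi_1\ge2\sqrt B$ and $(\partial_s\phi_1)^2\ge\frac12(V')^2+|\nabla^2\Psi|_1$.
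\end{enumerate}
To obtain such a $V$, write $V'=\tan\vartheta$ on $[1,\infty)$. Each component of $[1,\infty)\setminus\bigcup_kJ_k$ is bounded, so (V3) holds if $\vartheta$ is a constant close enough to $\pi/2$ there. On the middle part of $J_k$, (V2) prescribes $\vartheta\in(-\pi/4,\pi/4)$, and $|V''|\le1$. The two remaining parts of $J_k$ have length $6>3\pi/2$. On them we can interpolate smoothly with $-\pi/4\le\vartheta<\pi/2$ and $|\vartheta'|\le\frac12$, which gives $|V''|\le\frac12(1+(V')^2)$. Finally, extend $V$ to a smooth even function.

\begin{lemma}
The potential $\phi_1$ satisfies \textup{(G$_1$)}.
\end{lemma}

\begin{proof}
We have $|\nabla^2\phi_1|_1\le|V''|+|\nabla^2\Psi|_1+4$, which is bounded for $|s|\le1$. By symmetry, (V1) and (V3), it remains to treat $s\in J_k$. There $\partial_st=-t$. Let $\varrho=1-tp'/p$, where $p$ and $p'$ are evaluated at $t$. Denoting partial derivatives by subscripts,
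\begin{gather*}
\Psi_s=1-\frac tp,\qquad\Psi_r=\frac{2Br}p,\\
\Psi_{ss}=\frac{t\varrho}p,\qquad\Psi_{sr}=-\varrho\,\Psi_r,\qquad\Psi_{rr}=\frac{2B}p-p'\,\Psi_r^2 .
\end{gather*}
The angular eigenvalue of $\nabla^2\Psi$ is $\Psi_r/r=2B/p$. Therefore
\begin{equation}\label{eq:hessPsi}
|\nabla^2\Psi|_1\le|\Psi_{ss}|+2|\Psi_{sr}|+\max\{p'\,\Psi_r^2,\,4B/p\}.
\end{equation}
With $t_-=\max\{-t,0\}$, we claim that
\begin{equation}\label{eq:claim}
|\nabla^2\Psi|_1\le\Psi_r^2+t_-^2+3 .
\end{equation}

\emph{Case $t\ge2$.} Here $\varrho=0$ and $p'=1$. Also $4B/p\le\Psi_r^2$, because $p=t\le Br^2$.

\emph{Case $0\le t\le2$.} By convexity, $p-t=\int_t^2(1-p')\le(2-t)(1-p'(t))$. Hence
\[
0\le\varrho\le p\varrho=(p-t)+t(1-p')\le2(1-p').
\]
By \eqref{eq:aB}, $\Psi_r\ge B\sqrt a\ge10\sqrt B\ge100$. So the first two terms in \eqref{eq:hessPsi} add up to at most $2(1-p')(1+2\Psi_r)\le\frac12(1-p')\Psi_r^2$. The last term is at most $\max\{p',\frac12\}\Psi_r^2$. The total is at most $\Psi_r^2$.

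\emph{Case $t\le0$.} Here $p=\varrho=1$ and $p'=0$. Moreover,
\[
t^2+\Psi_r^2=B^2\bigl((a-r^2)^2+4r^2\bigr)\ge a^2B^2\ge100B .
\]
Thus the right side of \eqref{eq:hessPsi} is $|t|+2\Psi_r+4B\le\frac12(t^2+\Psi_r^2)+\frac52+4B\le t^2+\Psi_r^2+3$.

This proves \eqref{eq:claim}. Now $\partial_r\phi_1\ge\Psi_r\ge0$. If $t\ge0$, then $0\le\Psi_s\le1$. If $t<0$, then $\partial_s\phi_1=(V'+1)+t_-$ is a sum of two nonnegative terms. In both cases $(\partial_s\phi_1)^2\ge\frac12(V')^2+t_-^2-1$. Together with (V1) and \eqref{eq:claim}, this gives (G$_1$).
\end{proof}

\begin{lemma}
The potential $\phi_1$ satisfies \textup{(A1)} and \textup{(P$_1$)}.
\end{lemma}

\begin{proof}
For $s\ge1$ we have
\begin{equation}\label{eq:slopes}
\partial_s\phi_1\ge-1,\qquad\text{and}\qquad\partial_s\phi_1\ge2\sqrt B\quad\text{if }Br^2\le2 .
\end{equation}
Outside the intervals $J_k$ this is (V3). On $J_k$ the first bound follows from $\Psi_s\ge0$. If also $Br^2\le2$, then $\partial_s\phi_1\ge t_-\ge aB-2\ge10\sqrt B-2$. In particular $\phi_1(s,z)\ge\phi_1(s,0)+r^2\ge|s|+r^2-C$, which gives (A1).

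For (P$_1$) we use a Lyapunov argument as in \cite{BBCG08}. Consider the bounded, locally Lipschitz field
\[
X(s,z)=\Bigl((s\wedge1)\vee(-1),\ \frac z{\max\{r,\sqrt{2/B(s)}\}}\Bigr).
\]
Let $|s|>1$. If $Br^2>2$, then $p(t)\le Br^2$ and so $\Psi_r\ge2/r$. By \eqref{eq:slopes}, $\nabla^*X\ge-1+1/r+2r\ge1$. If $Br^2<2$, then $\nabla^*X\ge2\sqrt B-\sqrt{2B}\ge1$. For $|s|<1$ we have $\nabla^*X\ge2r-C$. Hence $\nabla^*X\ge1-C\ind_U$ almost everywhere, for some ball $U$. From $\int g^2\,\nabla^*X\dd\mu_1=2\int gX\cdot\nabla g\dd\mu_1$ we obtain
\[
\|g\|^2\le C\|\nabla g\|^2+C\int_Ug^2\dd x
\]
for $g\in C_c^\infty(\R^3)$, and by density for $g\in H^1(\mu_1)$. Subtract from $g$ its mean over $U$ and use the Poincar\'e inequality on $U$.
\end{proof}

\subsection{Almost Invariant Functions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We show that \eqref{eq:necessary} fails. Let $k$ be large, $a=e^{-9k}$ and
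\[
O_k=\{(s,z):|s-s_k|<9k,\ r^2>2a\}.
\]
On $O_k$ we have $t\ge aB\ge2$. In the coordinate $v=\log(r^2-a)\in(-9k,\infty)$, therefore,
\[
H-V_k=\langle s-s_k\rangle+v+r^2+\tfrac12|y|^2 .
\]
After integrating out the angle of $z$, the measure $\mu$ on $O_k\times\R^3$ becomes
\[
\alpha_k\exp\bigl(-\langle s-s_k\rangle-r^2-\tfrac12|y|^2\bigr)\dd s\dd v\dd y
\]
with a constant $\alpha_k>0$. Let $\psi\colon\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-2,-1]$ and to $0$ outside $(-3,0)$. Define
\[
w_k=\ind_{O_k}\,\min\{1,\,r^2/a-2\}\;\psi\bigl((H-V_k)/k\bigr).
\]
If $|s-s_k|=9k$ and $r^2\ge2a$, then $H-V_k>0$. So $w_k$ is Lipschitz with compact support. In the following estimates, $c$ and $C$ do not depend on $k$.

First, $w_k=1$ if $|s-s_k|\le1$, $|y|\le1$ and $-2k\le v\le-k-4$. Also $w_k$ vanishes on $\{s<0\}$, which has measure $\frac12$. Hence
\[
\Var_\mu(w_k)\ge\tfrac12\|w_k\|^2\ge c\,k\,\alpha_k .
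\]
Second, $|\nabla_yw_k|\le|y|/k$, and $-9k\le v\le0$ on the support. Hence $\|\nabla_yw_k\|^2\le C\alpha_k/k$.

Third, $AH=0$ implies that $Aw_k$ vanishes unless $2a\le r^2\le3a$ and $H-V_k\ge-3k$. On that set $|Aw_k|\le C|y|a^{-1/2}$ and $-9k\le v\le-9k+\log2$. It follows that $\langle s-s_k\rangle+\frac12|y|^2\ge6k-1$ there. Thus
\[
\|Aw_k\|_{L^1(\mu)}\le C\alpha_k\,e^{9k/2}\,e^{-\frac34\cdot6k}\iint|y|\,e^{-\frac14(\langle s\rangle+|y|^2/2)}\dd s\dd y\le C\alpha_k .
\]
As $k\to\infty$, these three estimates contradict \eqref{eq:necessary}. So \eqref{eq:E} fails for every $\Sigma$.

For $d>3$, add $x_4^2+\dots+x_d^2$ to $\phi_1$. This changes $|\nabla^2\phi_1|_1$ by a constant, and (P$_1$) is preserved under products. The same functions $w_k$, independent of the new variables, violate \eqref{eq:necessary}.
\end{proof}

\section{The One-Dimensional Langevin Dynamics}\label{sec:1d}

\begin{standing}
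We work in the setting of Theorem \ref{thm:1d}, with $x_0=0$. We write $\phi=\phi_1$, so that $A=\phi'\partial_y-y\partial_x$.
\end{standing}

Both $\{x<0\}$ and $\{x>0\}$ have positive measure. Hence
\begin{equation}\label{eq:side}
\Var_\mu(w)\ge c\|w\|^2\qquad\text{if $w$ vanishes on one of these two sets}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
\emph{Necessity.} Lemma \ref{lem:necessary} gives (P$_1$). Let $I$ be a side well of height $h$, and put $u=h-\phi$ on $I$. The function $w=\ind_I(x)\min\{1,(h-H)_+\}$ is Lipschitz with compact support, and $Aw=0$. It equals $1$ where $x\in I$, $u\ge2$ and $|y|\le1$. Therefore
\[
\|w\|^2\ge ce^{-h}\int_{I\cap\{u\ge2\}}e^u\dd x .
\]
For $x\in I$, the integral of $y^2$ over $\{y:h-1<H(x,y)<h\}$ is at most $2\sqrt{2u(x)}$. So $\|\partial_yw\|^2\le Ce^{-h}\int_I\sqrt u\dd x$. Now \eqref{eq:necessary} and \eqref{eq:side} give
\[
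\int_Ie^u\dd x\le e^2|I|+C\int_I\sqrt u\dd x\le\frac12\int_Ie^u\dd x+C|I|,
\]
which is \eqref{eq:W}.

\emph{Sufficiency.} We build a multiplier from a decomposition of $e^{-\phi}$ of Calder\'on--Zygmund type. Let $\Omega_+=\Omega_1\cap(0,\infty)$. For $n\in\mathbb Z$ let $a_n=\inf\{x\ge0:\phi(x)\ge n\}$. Define $p_n$ on $\Omega_+$ by
\[
p_n=\begin{cases}0&\text{on }(0,a_n),\\ |I|^{-1}\int_Ie^{-\phi}\dd x&\text{on each side well $I\subset\Omega_+$ of height }n,\\ e^{-\phi}&\text{on }\{\phi\ge n\}.\end{cases}
\]
By \eqref{eq:W}, $0\le p_n\le Ce^{-n}$. So the functions $b_n=e^n(p_{n-1}-p_n)$ are uniformly bounded. Since $p_n=e^{-\phi}$ for $n\le\phi(0)$, and $p_n(x)=0$ for fixed $x$ and large $n$,
\begin{equation}\label{eq:CZ}
\sum_ne^{-n}b_n=e^{-\phi}\qquad\text{on }\Omega_+ .
\end{equation}
The function $b_n$ vanishes on $\{\phi\ge n\}$ and on $(0,a_{n-1})$. Up to a null set, the rest of $\Omega_+$ consists of $(a_{n-1},a_n)$ and the side wells of height $n$. Let $J$ be one of these intervals. Every side well of height $n-1$ that meets $J$ is contained in $J$, so
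\[
\int_Je^{-\phi}\dd x=\int_Jp_{n-1}\dd x\le Ce^{-n}|J| .
\]
In particular, $b_n$ has integral zero over each side well of height $n$. Moreover $e^{-\phi}\ge e^{-n}$ on $J$. Applying (P$_1$) and \eqref{eq:side} to $\operatorname{dist}(\cdot,\R\setminus J)$ gives $e^{-n}|J|^3\le Ce^{-n}|J|$. So the lengths $|J|$ are uniformly bounded. It follows that the functions
\[
F_n(x)=\int_{\Omega_+\cap(x,\infty)}b_n
\]
are uniformly bounded and uniformly Lipschitz, and that $F_n=0$ on $\Omega_+\cap\{\phi\ge n\}$.

Choose a nonzero function $\psi\in C_c^\infty((\frac14,\frac34))$ with $\psi\ge0$. Fix $x_1\in\Omega_+$, let $\eta(x)=\min\{1,x_+/x_1\}$, and define
\[
w_+(x,y)=\sgn(y)\sum_n\psi(H-n)\,\eta(x)F_n(x),
\]
with $w_+=0$ for $x\le0$. At each point at most one term is nonzero. If the $n$th term is nonzero, then $\phi<n<H-\frac14$, so $y^2>\frac12$. Hence $w_+$ is bounded and locally Lipschitz. Since $AH=0$,
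\[
Aw_+=-|y|\sum_n\psi(H-n)(\eta F_n)',\qquad|\partial_yw_+|+|Aw_+|\le C|y| .
\]
If $\phi(x)<n$, the substitution $s=H-n$ gives
\[
\int|y|\,\psi(H-n)\dd\mu_2=c_0\,e^{\phi(x)-n},\qquad c_0=\sqrt{2/\pi}\int\psi(s)e^{-s}\dd s .
\]
As $F_n'=-b_n$, \eqref{eq:CZ} shows that $\Pi Aw_+=c_0$ for almost every $x>x_1$.

The reflection $(x,y)\mapsto(-x,-y)$ preserves the form of $A$. It yields a function $w_-$, vanishing for $x\ge0$, with the corresponding properties on the left. By \eqref{eq:hardy} for the Gaussian measure, $\ell(y)=C(1+|y|)$ is an admissible weight in Proposition \ref{prop:multiplier}. That proposition, applied to $w_++w_-$, gives \eqref{eq:E}.
\end{proof}

\begin{remark}\label{rem:1d}
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item (P$_1$) does not imply \eqref{eq:W}. Take $\phi(x)=\langle x\rangle+\sum_{k\ge2}k\,\beta(e^k(x-k))$, where $\beta\in C_c^\infty((-1,1))$ and $0\le\beta\le\beta(0)=1$. For $x>0$ we have $\int_0^xe^{\phi}\le Ce^x$ and $\int_x^\infty e^{-\phi}\le e^{-x}$, and similarly on the left. The products of these integrals are bounded, so (P$_1$) holds by Muckenhoupt's criterion \cite{Muc72}. For the side well of height $\phi(k)$ containing $k+\frac12$, the average in \eqref{eq:W} is at least $ce^k$.
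\item (P$_1$) and (G$_\theta$) imply \eqref{eq:W}, for any $\theta<\infty$. Indeed, (G$_\theta$) gives $\delta>0$ such that all points within $2\delta$ of a critical point lie in $\Omega_1$ and satisfy $|\phi'|\le1$. Let $I\subset\Omega_+$ be a side well of height $h$. It contains a critical point, so $h-\phi\le\delta$ on $I$ if $|I|\le\delta$. In any case, there is a critical point $x^*\in(0,\inf I]$ with $\phi(x^*)\ge h$. Apply (P$_1$) to the function that rises linearly from $0$ to $1$ on $[x^*-\delta,x^*]$ and is constant on either side. This gives $\mu_1(I)\le Ce^{-h}$, which settles the case $|I|>\delta$. Wells on the left are treated in the same way.
\end{enumerate}
\end{remark}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The hypothesis says that $(S+A)f=g$ in the sense of distributions. Here $S+A=\dv_y(\Sigma\nabla_y\,\cdot)+b\cdot\nabla$, and the field $b=(-Q\nabla\phi_2,\,Q^*\nabla\phi_1-\Sigma\nabla\phi_2)$ is locally Lipschitz. Let a subscript $\varepsilon$ denote mollification. Friedrichs' lemma \cite[Lemma II.1]{DL89} states that $(a\,\partial_jf)_\varepsilon-a\,\partial_jf_\varepsilon\to0$ in $L^2_{\rm loc}$ whenever $a$ is locally Lipschitz and $f\in L^2_{\rm loc}$. Apply it to the entries of $\Sigma$ and $b$. On each relatively compact open subset of $\Omega$ we obtain
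\[
(S+A)f_\varepsilon=g^\varepsilon+\nabla\phi_2\cdot r^\varepsilon-\dv_yr^\varepsilon,\qquad g^\varepsilon\to g\text{ and }r^\varepsilon\to0\text{ in }L^2 .
\]
Multiply by $\beta'(f_\varepsilon)w$ and integrate by parts with respect to $\mu$. This gives
\begin{equation}\label{eq:mollified}
\int\bigl(g^\varepsilon\beta'(f_\varepsilon)w+r^\varepsilon\cdot\nabla_y(\beta'(f_\varepsilon)w)\bigr)\dd\mu
=-\int\bigl(\Gamma(f_\varepsilon,\beta'(f_\varepsilon)w)+\beta(f_\varepsilon)Aw\bigr)\dd\mu .
\end{equation}
First take $\beta(t)=t^2/2$ and $w=\eta^2$ with $\eta\in C_c^\infty(\Omega)$. Ellipticity and Young's inequality show that $\|\eta\nabla_yf_\varepsilon\|$ stays bounded as $\varepsilon\to0$. Hence $\nabla_yf\in L^2_{\rm loc}$, and so $\nabla_yf_\varepsilon\to\nabla_yf$ in $L^2_{\rm loc}$. For general $\beta$ and $w$ we can now let $\varepsilon\to0$ in \eqref{eq:mollified}, because $\beta''$ is bounded and continuous. The limit is \eqref{eq:chain}.
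\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H2} in case ii)]
Let $u\in D(L_1)$ and $g=u-L_1u$. Exhaust $\Omega_1$ by increasing smooth convex domains $U_n\Subset\Omega_1$. Let $u_n\in H^2(U_n)$ solve $u_n-\Delta u_n+\nabla\phi_1\cdot\nabla u_n=g$ in $U_n$ with Neumann boundary conditions. By the weighted Reilly formula \cite{KM17}, Bochner's identity holds on $U_n$ with an additional boundary term. That term is the integral of the second fundamental form evaluated at $\nabla u_n$, so it is nonnegative. Hence
\begin{equation}\label{eq:reilly}
\int_{U_n}|\nabla^2u_n|^2\dd\mu_1\le\int_{U_n}\bigl((u_n-g)^2+K|\nabla u_n|^2\bigr)\dd\mu_1 .
\end{equation}
We also have the energy identity $\int_{U_n}(u_n^2+|\nabla u_n|^2)\dd\mu_1=\int_{U_n}gu_n\dd\mu_1$. So the pairs $\ind_{U_n}(u_n,\nabla u_n)$ are bounded in $L^2(\mu_1)$. Every weak limit has the form $(\tilde u,\nabla\tilde u)$, where $(\tilde u,h)+(\nabla\tilde u,\nabla h)=(g,h)$ for all $h\in H^1(\mu_1)$. Thus $\tilde u=u$. By the energy identity the norms converge, so the convergence is strong. Letting $n\to\infty$ in \eqref{eq:reilly} and using weak lower semicontinuity on the left, we obtain
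\[
\|\nabla^2u\|^2\le\|L_1u\|^2+K\|\nabla u\|^2\le(1+K/\Lambda_1)\|L_1u\|^2 .\qedhere
\]
\end{proof}

\end{document}
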